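# Continuous holonomy and gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the continuous representations of the groupoids of Lipschitz paths and of piecewise $C^1$ paths in a manifold $X$, with no differentiability hypothesis. Up to gauge, they are parallel transports of continuous connections in the first case and of bounded homogeneous connections in the second. In both cases, the space of continuous homomorphisms from the loop group to a Lie group $G$ has the weak homotopy type of $\mathrm{Map}_*(X,BG)$. For compact $G$, holonomy controls the uniform distance between connections linearly.

**Contents**

1. Presentation of the results
2. Proof of Theorem A
3. Lipschitz gauges
4. Proof of Theorems B, C and D
5. Hölder gauges and proof of Theorem E
6. Examples and applications

## 1. Presentation of the results

Let $X$ be a closed connected Riemannian manifold of positive dimension, with a base point $*$. Let $G$ be a Lie group with Lie algebra $\mathfrak g$, and let $\xi=(p:E\to X)$ be a smooth principal $G$-bundle. We give $G$ a left-invariant Riemannian distance $d$, infinite between different components, and bi-invariant if $G$ is compact. The formula $d(zg,zg')=d(g,g')$ carries $d$ to the fibres of $E$. Every equivariant map between two fibres is then an isometry.

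Write $|c|$ for the length of a path $c$, $\bar c$ for its reverse, and $c'c$ for $c$ followed by $c'$. A *transport* on $\xi$ assigns to each path $c$ from $x$ to $y$, in a given class of paths, an equivariant map $w(c):E_x\to E_y$ such that:

1. $w(c'c)=w(c')w(c)$ and $w(\bar c)=w(c)^{-1}$;
2. $w(c)$ is unchanged by an increasing affine change of parameter.

Its *holonomy* $h$ at a point $z\in E_*$ is defined on loops at $*$ by $w(c)z=z\,h(c)$. We consider two notions of continuity.

**(D)** The paths are piecewise $C^1$, and $(c,z)\mapsto w(c)z$ is continuous when $c$ ranges over $C^1([0,1],X)$ with the $C^1$ topology.

**(L)** The paths are Lipschitz. For every $\ell$, the map $(c,z)\mapsto w(c)z$ is continuous when $c$ ranges over the space $\mathrm{Lip}_\ell$ of $\ell$-Lipschitz maps $[0,1]\to X$ with the uniform topology.

The transports of each kind are the representations of a Hausdorff topological groupoid over $X$, the one through which every such transport with values in a Hausdorff groupoid factors. For (D) this is Hausmann's groupoid $\mathbf D(X)$ [Ha, §6.4]. For (L), the same construction [Ha, §6.2] gives a groupoid $\mathbf L(X)$.

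Let $C$ be one of these groupoids and $\Omega_C$ its group of loops at $*$. We denote by $\mathcal R(C,\xi)$ the space of representations of $C$ on $\xi$, and by $\mathrm{Hom}(\Omega_C,G)$ the space of continuous homomorphisms. Both have the compact-open topology. The group $\mathcal G$ of continuous gauge transformations acts by $w^\chi(c)=\chi^{-1}w(c)\chi$.

A smooth connection $A$ defines a representation $w_A$ of $\mathbf D(X)$ [Ha, §6.4]. Hausmann observed that his classification of groupoid representations resembles the moduli theory of connections, and proposed that the analogy be studied further. Two questions are involved. What are the continuous representations? Do they have the same homotopy theory as connections?

The problem of recovering a connection from a homomorphism on loops goes back to Kobayashi [Ko]. The reconstruction theorems of Driver [Dr], Barrett [Ba], Caetano–Picken [CP] and Schreiber–Waldorf [SW] assume differentiability on smooth families of paths, and obtain the connection by differentiating; see the survey [Me]. A continuous representation need not be differentiable anywhere, so one must first find a good gauge. Our basic result provides it.

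In this result the base $Y$ is any pointed set with a class of paths, closed under concatenation and reversal, and a nonnegative length that is additive and invariant under reversal. Metric spaces and graphs are examples. No continuity is assumed. Let $B_R$ be the set of endpoints of paths of length at most $R$ starting at $*$.

**Theorem A.** *There are constants $r_G,C_G>0$, depending only on $(G,d)$, such that the following holds for all $Y$, $R>0$ and $0<r\le r_G$.*

*a) Let $w$ be a transport on a principal $G$-bundle $E$ over $Y$. Suppose that its holonomy satisfies $d(h(c),1)\le r$ for all loops at $*$ of length at most $4R$. Then $E$ has a section $s$ over $B_R$ such that*
$$d\big(w(c)s(x),s(y)\big)\le C_G\,\frac rR\,|c|$$
*for every path $c$ of length at most $2R$ from a point $x\in B_R$ to a point $y\in B_R$.*

*b) Let $G$ be compact. Let $w,w'$ be transports on $E,E'$ whose holonomies satisfy $d(h(c),h'(c))\le r$ for the same loops. Then there is an isomorphism $\chi:E\to E'$ over $B_R$ such that, for the same paths,*
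$$d\big(w'(c)\chi(x),\chi(y)w(c)\big)\le C_G\,\frac rR\,|c| .$$

A hypothesis at the single scale $R$ thus gives a bound at all smaller scales, with constants independent of the base. For $G=\mathbb R$ this follows from McShane's extension formula [Mc]. Our proof combines that formula with the averaging of a Lipschitz bump function, an idea from Gleason's work on Hilbert's fifth problem [Gl]. The least length of a loop with given holonomy was studied by Solórzano [So].

**Theorem B.** *Let $G$ be any Lie group.*

*a) The representations of $\mathbf L(X)$ on $\xi$ are exactly the transports $w_A^\chi$, where $A$ is a continuous connection and $\chi\in\mathcal G$. If $w_A^\chi=w_{A'}$ with $A$ and $A'$ continuous, then $\chi$ is of class $C^1$.*

*b) Consider triples $(E,z,A)$ consisting of a smooth principal $G$-bundle, a point $z\in E_*$ and a continuous connection. Holonomy is a bijection from the set of $C^1$ isomorphism classes of such triples onto $\mathrm{Hom}(\Omega_{\mathbf L(X)},G)$.*

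The closest earlier result is linear. De Pauw, Moonens and Pfeffer [DMP] showed that a charge, that is, a linear functional on normal currents with a continuity property like (L), has the form $\omega+d\zeta$ with $\omega$ and $\zeta$ continuous. See also [BB]. Theorem B is a non-abelian counterpart of their theorem in degree one.

For compact $G$ the correspondence is quantitative. Let $\mathcal B$ be the set of isomorphism classes of pairs $(E,A)$ with $A$ continuous. With $R=\operatorname{diam}X$, put
$$\delta(A,A')=\inf_\chi\ \sup_X|\chi^*A'-A|,\qquad 
\rho(A,A')=\inf_{g\in G}\ \sup_{|c|\le 4R}d\big(h_A(c),\,g\,h_{A'}(c)\,g^{-1}\big).$$
Here $\chi$ runs over the $C^1$ isomorphisms $E\to E'$, and $c$ over the loops at $*$.

**Theorem C.** *Let $G$ be compact. There is a constant $C'_G$, depending only on $(G,d)$, such that*
$$\frac{\rho}{4R}\ \le\ \delta\ \le\ C'_G\,\frac{\rho}{R}\qquad\text{whenever }\rho<r_G .$$
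*Holonomy is a homeomorphism from $(\mathcal B,\delta)$ onto $\mathrm{Hom}(\Omega_{\mathbf L(X)},G)/G$.*

No bound on the curvature or on the connections is required. Cekić and Lefeuvre [CL] obtained Hölder stability estimates for the different problem in which only closed geodesics of an Anosov manifold are used.

The groupoid $\mathbf D(X)$ has more representations. A *homogeneous connection* is a sum $A=A_0+a$, where $A_0$ is a smooth connection and $a:TX\to\operatorname{ad}E$ is a fibre-preserving map with $a(tv)=t\,a(v)$ for all $t\in\mathbb R$. We do not require $a$ to be additive. We call $A$ *bounded Borel* if $a$ is Borel and $|a(v)|\le \mathrm{const}\,|v|$. The usual differential equation then defines a transport $w_A$.

**Theorem D.** *Let $G$ be any Lie group. Every representation of $\mathbf D(X)$ on $\xi$ is of the form $w_A^\chi$, where $\chi\in\mathcal G$ and $A$ is a bounded Borel homogeneous connection. Such an $A$ defines a representation if and only if, in smooth local trivialisations, $\int_cA$ depends continuously on $c$ in the $C^1$ topology.*

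In general $A$ can be chosen neither linear nor continuous (§6.3).

For the second question, let $n:\mathrm{Hom}(\Omega_C,G)\to \mathrm{Map}_*(X,BG)$ be the map that sends $h$ to the classifying map of the bundle associated with $h$. Here $BG$ is Milnor's classifying space [Mi]; the definition of $n$ is recalled in 5.4.

**Theorem E.** *Let $G$ be any Lie group, and let $C$ be $\mathbf D(X)$ or $\mathbf L(X)$. Then $\mathcal R(C,\xi)$ is weakly contractible, and $n$ is a weak homotopy equivalence.*

The analogue for smooth connections is classical ([AB], [DK, Prop. 5.1.4]) and rests on the fact that they form an affine space. Representations have no evident affine structure. Under some hypotheses, [Ha, Théorème D] identifies the homotopy fibre of $n$ with $\mathcal R(C,\xi)$, but leaves its homotopy type undetermined. Huebschmann [Hu] proved an analogous equivalence for Kan's free simplicial group.

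Theorem A is proved in §2. In §3 we apply it to representations, in preparation for the proofs of Theorems B, C and D in §4. Theorem E needs a gauge that depends continuously on parameters, which is constructed in §5. Examples and applications are given in §6.

## 2. Proof of Theorem A

We use the mean of a measure with small support in a Lie group (compare [BK]). We write $\|\cdot\|$ for the total variation norm.

**Lemma 2.1.** *There are $r_0,C_0>0$ with the following property. If $\mu$ is a probability measure supported in a ball of radius $r_0$ in $G$, the equation $\int\log(m^{-1}g)\,d\mu(g)=0$ has a unique solution $m=m(\mu)$ near the support. The map $m$ commutes with left translations, and with right translations if $G$ is compact. If $\mu,\nu$ are supported in $B(q,r)$ with $r\le r_0$, then:*

1. *$d(m(\mu),q)\le C_0r$;*
2. *$d(m(\mu),m(\nu))\le C_0r\,\|\mu-\nu\|$;*
3. *$d(m(\mu),m(\nu))\le C_0\sup d(f,f')$ if $\mu=f_*\pi$ and $\nu=f'_*\pi$ for a probability measure $\pi$.*

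*Moreover, $m(\sum\varphi_j\delta_{g_j})$ is a smooth function of the $\varphi_j$ and the $g_j$.*

*Proof.* By left invariance, take $q=1$. Put $\Phi_\mu(Z)=\int\log(\exp(-Z)g)\,d\mu(g)$. For $g=1$ the integrand is $-Z$. Hence we can choose $\varrho>0$, and then $r_0$ much smaller than $\varrho$, so that $\|D\Phi_\mu+I\|\le\frac12$ on $\{|Z|\le\varrho\}$ and $|\Phi_\mu(0)|\le2r$.

By the contraction principle, $\Phi_\mu$ has a unique zero $Z_\mu$ in this ball, and $|Z_\mu|\le4r$. Put $m(\mu)=\exp Z_\mu$. Uniqueness shows that $m(\mu)$ does not depend on $q$. It also gives the equivariance, since $\log$ commutes with conjugation. Next,
$$|Z_\mu-Z_\nu|\le2|\Phi_\mu(Z_\nu)|=2\Big|\int\log\big(m(\nu)^{-1}g\big)\,d(\mu-\nu)(g)\Big| .$$
On $B(1,r)$ the integrand is $O(r)$ and has bounded Lipschitz constant. This gives 2 and 3. Smoothness follows from the implicit function theorem. ∎

**Proof of Theorem A.** We treat both parts together.

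- In a), put $F_x=E_x$ and $T=w$, and let $z\in F_*$ be the point at which the holonomy is taken.
- In b), put $F_x=\mathrm{Iso}(E_x,E'_x)$ and $T(c)\chi=w'(c)\chi w(c)^{-1}$, and let $z\in F_*$ match the two base points.

In both cases the $F_x$ are copies of $G$, and the maps $T(c)$ preserve distance, Riemannian volume and means. The hypothesis says that
$$d(T(c)z,z)\le r\quad\text{for all loops $c$ at $*$ with }|c|\le4R. \tag{2.1}$$

Take $r_G=r_0/3$ and put $\lambda=r/2R$. For $q\in F_x$ define
$$u(q)=\inf\{\,d(T(c)z,q)+\lambda|c| : c\text{ a path from }*\text{ to }x\,\},\qquad b=\max(r-u,0).$$
The function $b$ is 1-Lipschitz on each fibre. Concatenation with $c$ and with $\bar c$ gives
$$|b(T(c)q)-b(q)|\le\lambda|c| . \tag{2.2}$$

For $x\in B_R$, choose a path $c_x$ from $*$ to $x$ of length at most $R$, and put $z_x=T(c_x)z$. Then $u(z_x)\le r/2$, so $b\ge r/4$ on $B(z_x,r/4)$.

If $b(q)>0$, then $d(T(c)z,q)<r$ for some path $c$ with $|c|<2R$. By (2.1) applied to $\bar c_xc$, we have $d(T(c)z,z_x)\le r$. So $b|_{F_x}$ is supported in $B(z_x,2r)$. Let $\mu_x$ be the probability measure on $F_x$ with density proportional to $b$, and put
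$$s(x)=m(\mu_x).$$

Let $c$ go from $x\in B_R$ to $y\in B_R$, with $|c|\le2R$. By (2.1) applied to $\bar c_y\,c\,c_x$, both $T(c)_*\mu_x$ and $\mu_y$ are supported in $B(z_y,3r)$. By (2.2),
$$\|T(c)_*\mu_x-\mu_y\|\le\frac{2\lambda|c|\operatorname{vol}B(1,3r)}{(r/4)\operatorname{vol}B(1,r/4)}\le \mathrm{const}\,\frac{|c|}{R},$$
where the constant depends only on $(G,d)$. Since $T(c)s(x)=m(T(c)_*\mu_x)$, Lemma 2.1(2) gives $d(T(c)s(x),s(y))\le C_G\,r|c|/R$. ∎

## 3. Lipschitz gauges

In a coordinate ball we use Euclidean length, and $[x,y]$ denotes a segment. Given a local section $s$, we write
$$w(c)s(x)=s(y)W(c),\qquad W(c)\in G .$$
Replacing $s$ by $sg$ replaces $W(c)$ by $g(y)^{-1}W(c)g(x)$. A constant path has $W=1$, since $W=W^2$. Note that (L) implies (D) on piecewise $C^1$ paths.

**3.1. From loops to bundles.** Cover $X$ by finitely many coordinate balls $U_i$ with centres $x_i$, so that $x_1=*$ and $*$ lies in no other $U_i$. Let $e_i(x)$ be a fixed smooth path from $*$ to $x_i$, constant for $i=1$, followed by $[x_i,x]$.

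A homomorphism $h\in\mathrm{Hom}(\Omega_C,G)$ determines a bundle $E_h$, with local sections $s_i$, and a representation $w_h$, by
$$w_h(c)s_i(x)=s_j(y)\,h\big(\overline{e_j(y)}\;c\;e_i(x)\big). \tag{3.1}$$
Constant paths give the transition functions. The holonomy at $s_1(*)$ is $h$. Conversely, if $w$ has holonomy $h$ at $z$, then $s_i(x)\mapsto w(e_i(x))z$ is an isomorphism $(E_h,w_h)\to(E,w)$. This is the content of [Ha, Théorème A].

Formula (3.1) also shows that a homomorphism $\Omega_{\mathbf L(X)}\to G$ is continuous as soon as it is continuous on the based loops of each $\mathrm{Lip}_\ell$.

From now on $K$ is a compact metric space. A *family* $(w_k)_{k\in K}$ is a collection of transports for which (D), respectively (L), holds jointly in $(k,c,z)$.

**Lemma 3.2.** *a) A map $K\to\mathcal R(C,\xi)$ is continuous if and only if it is a family. Its holonomy at a continuously varying point is then a continuous map $K\to\mathrm{Hom}(\Omega_C,G)$.*

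*b) If $\phi:K\to\mathrm{Hom}(\Omega_C,G)$ is continuous, the $w_{\phi(k)}$ are jointly continuous on the bundle formed by the $E_{\phi(k)}$.*

*Proof.* The spaces of paths in (D) and (L) are metrisable, so joint continuity can be tested on sequences. A convergent sequence of paths, with its limit, has compact image in $C$. This proves b) and the direct implication in a).

Conversely, a family is a continuous transport with values in the Hausdorff groupoid whose arrows from $x$ to $y$ are the continuous maps $K\to\mathrm{Iso}(E_x,E_y)$. It therefore factors continuously through $C$. So $(k,c,z)\mapsto w_k(c)z$ is continuous on $K\times(C\times_XE)$, and the remaining assertions follow. ∎

Condition (D) concerns only $C^1$ paths, but it also controls paths with arbitrarily many corners.

**Lemma 3.3.** *Let $(w_k)$ satisfy (D), and use a continuous section over a coordinate ball. Let $k_j\to k$ and let $c$ be a $C^1$ path. Let $c_j$ be piecewise $C^1$ paths on $[0,1]$ with $c_j(0)\to c(0)$ and $\sup|c_j'-c'|\to0$. Then $W_{k_j}(c_j)\to W_k(c)$.*

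*Proof.* Fix $j$. On the interval of radius $\tau$ about each corner, replace $c_j'$ by the affine interpolation of its two end values. Integrating from $c_j(0)$ gives a $C^1$ path $c_{j,\tau}$.

Let $\tau\to0$, and rescale each piece to $[0,1]$. The modified pieces converge in $C^1$ to constant paths. The other pieces converge in $C^1$ to the smooth pieces of $c_j$. Hence $W_{k_j}(c_{j,\tau})\to W_{k_j}(c_j)$. Since $c'$ is continuous, we also have
$$\limsup_{\tau\to0}\ \sup|c'_{j,\tau}-c'|\le\sup|c_j'-c'| .$$
For $\tau_j$ small enough, therefore, $c_{j,\tau_j}\to c$ in $C^1$ and $d(W_{k_j}(c_{j,\tau_j}),W_{k_j}(c_j))\to0$. Now apply (D). ∎

**Lemma 3.4.** *Let $(w_k)$ satisfy (D), and let $Q\subset E$ be a compact set over a coordinate ball. There are $\ell_0,\Lambda>0$ such that*
$$d(w_k(c)z,z)\le\Lambda|c|$$
*for all $k$, all $z\in Q$, and all piecewise $C^1$ loops $c$ at $p(z)$ with $|c|\le\ell_0$.*

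*Proof.* After a piecewise affine change of parameter, $c$ is defined on $[0,1]$ and has speed at most $2|c|$. Fix a small $r>0$. By compactness, and Lemma 3.3 at constant paths, there is $\ell_0$ such that $d(w_k(c)z,z)\le r$ whenever $|c|\le\ell_0$.

Let $0<|c|\le\ell_0$, and write $w_k(c)z=zg$. Going round $c$ repeatedly shows that $g^j\in B(1,r)$ for $j\le J=\lfloor\ell_0/|c|\rfloor$. Since $r$ is small, induction gives $\log g^j=j\log g$ for these $j$. So $d(g,1)\le|\log g|\le2r/J\le4r|c|/\ell_0$. ∎

**Proposition 3.5.** *Let $w$ be a representation of $\mathbf D(X)$ or $\mathbf L(X)$. Every point of $X$ is the centre of a coordinate ball $U$ with a continuous section in which*
$$d(W(c),1)\le\Lambda|c|\quad\text{for all paths $c$ in }U, \tag{3.2}$$
*for some constant $\Lambda$.*

*Proof.* By Lemma 3.4, Theorem A applies to the piecewise $C^1$ paths of a chart, for small $R$. It gives a section $s$ over the ball of radius $R$. By subdivision, (3.2) holds for all piecewise $C^1$ paths in this ball.

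The section is continuous, because $s(y)$ is within $\Lambda|y-x|$ of $w([x,y])s(x)$, which is continuous in $y$. In case (L), inscribed polygons extend (3.2) to Lipschitz paths. ∎

For $a\in L^\infty([0,1],\mathfrak g)$, let $u_a$ be the solution of $u'u^{-1}=-a$ with $u(0)=1$.

**Lemma 3.6.** *On a closed ball of $L^\infty$ with the weak-$*$ topology, $a\mapsto u_a$ is a homeomorphism onto its image in $C([0,1],G)$.*

*Proof.* The ball is compact and metrisable, and the map is injective. If $a_j\to a$, the $u_{a_j}$ are equi-Lipschitz. In local coordinates, any uniform limit of a subsequence satisfies the integral form of the equation for $a$, so it equals $u_a$. The map is therefore continuous. ∎

**3.7. Linearisation.** Suppose that (3.2) holds. For a path $c$ on $[0,1]$, the curve $u(t)=W(c|_{[0,t]})$ is Lipschitz. So $u=u_{a_c}$ for a function $a_c$ with $|a_c|\le\Lambda|c'|$ almost everywhere. Put
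$$F(c)=\int_0^1a_c(t)\,dt\in\mathfrak g .$$
Then $F$ is additive, $F(\bar c)=-F(c)$, and $|F(c)|\le\Lambda|c|$. Also $F$ is invariant under increasing affine changes of parameter.

If $c_j\to c$ in the sense of (D) or (L), the corresponding curves $u_j$ converge pointwise, hence uniformly. Lemma 3.6 then gives $F(c_j)\to F(c)$. Thus $F$ is a transport for the abelian group $\mathfrak g$, continuous in the same sense as $w$.

The last lemma passes from local sections to a global gauge transformation. Fix one of the following two meanings of *regular*, for continuous maps on $K\times U$ with $U$ open in $X$:

- $K$ is a point and the map is $C^1$;
- the map is locally $\beta$-Hölder in $x$, uniformly in $k$, for a fixed $\beta\in(0,1]$.

A section is regular if it is so in smooth trivialisations.

**Lemma 3.8.** *Let $s_i$ be continuous sections of $K\times E$ over $K\times U_i$, where the $U_i$ cover $X$. Suppose that their transition functions are regular. After shrinking the $U_i$, there is a continuous section $Z$ of $\operatorname{ad}E$ over $K\times X$ such that, for $\chi=\exp Z$, all the $\chi^{-1}s_i$ are regular.*

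*Proof.* Shrink to a finite cover by sets that are relatively compact in the original ones and in smooth trivialisations. Approximate $s_i$ uniformly by a regular section $t_i$. One can take the mean of finitely many values $s_i(k,x_\alpha)$, weighted by a fine smooth partition of unity.

Let $\chi_i$ be the gauge transformation over $K\times U_i$ with $\chi_it_i=s_i$. It is as close to the identity as we wish. If $s_j=s_ig_{ij}$, then $\chi_i^{-1}\chi_j$ sends $t_j$ to $t_ig_{ij}$, so it is regular.

Take a smooth partition of unity $(\varphi_j)$ subordinate to the cover. Let $\chi(k,x)\in\mathrm{Aut}(E_x)$ be the solution near the identity of
$$\sum_j\varphi_j(x)\log\big(\chi^{-1}\chi_j\big)=0 .$$
By Lemma 2.1, $\chi_i^{-1}\chi$ is a smooth function of the $\varphi_j$ and the $\chi_i^{-1}\chi_j$, so it is regular. Hence $\chi^{-1}s_i=(\chi_i^{-1}\chi)^{-1}t_i$ is regular. Put $Z=\log\chi$. ∎

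## 4. Proof of Theorems B, C and D

A connection form $A$ has $a_c=A(c')$. Replacing the section $s$ by $sg$, with $g$ of class $C^1$, replaces $A$ by $A^g=\mathrm{Ad}(g^{-1})A+g^{-1}dg$.

### Proof of Theorem B

**4.1.** *Continuous connections give representations.* Suppose that $c_j\to c$ uniformly in a chart, with bounded Lipschitz constants. Then $c_j'\to c'$ weak-$*$. If $A$ is continuous, it follows that $A(c_j')\to A(c')$ weak-$*$. By Lemma 3.6, $w_A$ satisfies (L), and so does $w_A^\chi$.

Conversely, let $w$ be a representation of $\mathbf L(X)$. Take $U$, $s$ and $F$ as in 3.5 and 3.7, and concentric balls $U''\Subset U'\Subset U$.

**4.2.** *Mollifying $F$ gives a 1-form.* Put
$$a(x,v)=\frac{d}{dt}\Big|_{t=0}F([x,x+tv]) \tag{4.1}$$
where this derivative exists, and $a(x,v)=0$ elsewhere. Then $a$ is Borel, $|a(x,v)|\le\Lambda|v|$, and $a(x,tv)=t\,a(x,v)$ for all real $t$. Since $F$ is additive and Lipschitz along lines,
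$$F([x,x+tv])=\int_0^ta(x+\tau v,v)\,d\tau .$$

Let $\psi_\varepsilon$ be a standard mollifier. On $U'$ put
$$F_\varepsilon(c)=\int F(c+y)\psi_\varepsilon(y)\,dy,\qquad A_\varepsilon(x,v)=\int a(x+y,v)\psi_\varepsilon(y)\,dy .$$
Then $A_\varepsilon$ is smooth in $x$ and homogeneous in $v$. By Fubini's theorem, $F_\varepsilon(c)=\int_cA_\varepsilon$ for every polygon $c$.

Let $\Delta_j$ be the triangle with vertices $x$, $x+v/j$ and $x+(v+v')/j$. Then
$$jF_\varepsilon(\Delta_j)\longrightarrow A_\varepsilon(x,v)+A_\varepsilon(x,v')-A_\varepsilon(x,v+v').$$
The left side is the value of $F_\varepsilon$ on the loop that goes $j$ times round $\Delta_j$. These loops converge uniformly to a constant, with bounded Lipschitz constants. By (L) and dominated convergence, the limit is zero. So $A_\varepsilon$ is a smooth 1-form, with $|A_\varepsilon|\le\Lambda$.

The functional $F$ is uniformly continuous on the compact set of 1-Lipschitz paths in a closed ball of $U$. We can therefore choose forms $A_j=A_{\varepsilon_j}$ such that
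$$\Big|\int_cA_j-F(c)\Big|\le2^{-j}\quad\text{for all polygons $c$ in $U'$ with }|c|\le1. \tag{4.2}$$
By Lemma 3.6, $W_{A_j}(c)\to W(c)$ for every polygon $c$ in $U'$.

**4.3.** *A linear estimate.* Let $\alpha$ be a smooth real 1-form on $U'$, with $|\int_c\alpha|\le\eta$ for all polygons of length at most 1. We claim that there is a smooth function $f$ on $U''$ with
$$|f|\le\eta,\qquad|\alpha-df|\le2\eta .$$

By subdivision, $|\int_c\alpha|\le\eta(|c|+1)$ for all polygons. Hence
$$f_0(x)=\inf\Big\{\int_c\alpha+\eta|c| : c\text{ a polygon in $U'$ ending at }x\Big\}$$
lies in $[-\eta,0]$. Concatenation with a segment gives
$$\Big|f_0(y)-f_0(x)-\int_{[x,y]}\alpha\Big|\le\eta|y-x| .$$
So $f_0$ is Lipschitz and $|\alpha-df_0|\le\eta$ almost everywhere. A fine mollification of $f_0$ proves the claim.

**4.4.** *A gauge in which $w$ is a continuous connection.* By (4.2), we can apply 4.3 to each coordinate of $A_{j+1}-A_j$. This gives smooth maps $f_j:U''\to\mathfrak g$ with
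$$f_j=O(2^{-j}),\qquad A_{j+1}-A_j-df_j=O(2^{-j}).$$
In particular the $df_j$ are uniformly bounded. Put $g_j=\exp(-f_j)$. Then
$$A_{j+1}^{g_j}=A_{j+1}-df_j+O\big(|f_j|(|A_{j+1}|+|df_j|)\big)=A_j+O(2^{-j}).$$

Define $q_1=1$, $q_{j+1}=g_jq_j$ and $B_j=A_j^{q_j}$. Since $g_j$ is within $O(2^{-j})$ of $1$, the $q_j$ converge uniformly to a continuous map $q$ with relatively compact image. Moreover,
$$B_{j+1}-B_j=\mathrm{Ad}(q_j^{-1})\big(A_{j+1}^{g_j}-A_j\big)=O(2^{-j}).$$
So the $B_j$ converge uniformly to a continuous form $B$.

For a polygon $c$ from $x$ to $y$, let $j\to\infty$ in $W_{B_j}(c)=q_j(y)^{-1}W_{A_j}(c)q_j(x)$. We obtain
$$W_B(c)=q(y)^{-1}W(c)q(x).$$
Both sides satisfy (L), so the equality extends to Lipschitz paths. Thus, in the section $sq$, the representation $w$ is the transport of $B$.

**4.5.** *Conclusion.* Suppose that $w$ is given by continuous forms $B$ and $B'$ in continuous sections $s$ and $sg$. Then
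$$g(y)=W_B([x,y])\,g(x)\,W_{B'}([x,y])^{-1}.$$
So $g$ has continuous partial derivatives, and is $C^1$. This proves the second assertion of a).

It also shows that the sections constructed in 4.4 have $C^1$ transition functions. Let $\chi$ be given by Lemma 3.8. Then $w^\chi$ is given by continuous forms in $C^1$ sections, so it is the transport of a continuous connection. This proves a).

For b), the bundle $E_h$ of 3.1 admits a smooth structure, as does any principal bundle over a manifold. So a) gives surjectivity. By 3.1, two triples with the same holonomy are related by a continuous isomorphism that intertwines the transports. This isomorphism is $C^1$ by the argument above. ∎

### Proof of Theorem C

For two connections on the same bundle, the curve $t\mapsto w_A(c|_{[0,t]})^{-1}w_{A'}(c|_{[0,t]})$ has speed $|(A-A')(c')|$. Hence $\rho\le4R\delta$.

Suppose that $\rho<r\le r_G$. Since $B_R=X$, Theorem A b) gives a global isomorphism $\chi:E\to E'$, which we now smooth.

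Embed $G$ in $O(N)$. Then $\chi$ is a section of the Euclidean bundle $\mathrm{Hom}(E\times_G\mathbb R^N,E'\times_G\mathbb R^N)$. This bundle carries a continuous connection $\nabla$, given locally by $\nabla g=dg+A'g-gA$. For an isomorphism, $\chi^*A'-A=\chi^{-1}\nabla\chi$. The estimate of Theorem A shows that $\chi$ is Lipschitz, with $|\nabla\chi|\le C_1r/R$ almost everywhere. Here $C_1$ depends only on $G$, $d$ and the embedding.

Mollify $\chi$ in charts and patch with a partition of unity. Because $\chi$ and the coefficients of $\nabla$ are continuous, this gives smooth sections $\chi_\varepsilon\to\chi$ uniformly, with $\limsup\sup|\nabla\chi_\varepsilon|\le C_1r/R$.

Let $\pi$ be the nearest-point retraction from a neighbourhood of $G$ in the space of matrices onto $G$. It commutes with left and right translations by $G$. So $\nabla(\pi\chi_\varepsilon)=d\pi(\nabla\chi_\varepsilon)$, and $\|d\pi\|\le2$ near $G$. The smooth isomorphisms $\pi\chi_\varepsilon$ give $\delta\le C'_Gr/R$. Now let $r$ decrease to $\rho$.

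By Theorem B, holonomy is a bijection $\mathcal B\to\mathrm{Hom}(\Omega_{\mathbf L(X)},G)/G$. If $\delta(A_j,A)\to0$, then for large $j$ we may take the $A_j$ on the bundle of $A$, converging uniformly. By the argument of 4.1 they form a family over $\mathbb N\cup\{\infty\}$. So the bijection is continuous, by Lemma 3.2.

The loops of length at most $4R$ form a compact subset of $\Omega_{\mathbf L(X)}$. Hence $\{h:\rho(h,h_A)<\eta\}$ is a conjugation-invariant neighbourhood of $h_A$. The inequality $\delta\le C'_G\rho/R$ then shows that the inverse is continuous. ∎

### Proof of Theorem D

Let $w$ be a representation of $\mathbf D(X)$. The sections of Proposition 3.5 have locally Lipschitz transition functions, since $g(y)=W([x,y])\,g(x)\,W'([x,y])^{-1}$. By Lemma 3.8 with $\beta=1$, we may assume, after a gauge transformation, that (3.2) holds locally in smooth sections. Define $F$ by 3.7 and $a(x,v)$ by (4.1).

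**4.6.** *For every $C^1$ path $c$, we have $a_c(t)=a(c(t),c'(t))$ for almost every $t$.*

Let $\sigma_{t,r}$ be the tangent segment $[c(t),c(t)+rc'(t)]$. It suffices to show that $F(\sigma_{t,r})/r\to a_c(t)$ as $r\downarrow0$, for almost every $t$. The same statement for $\bar c$ then gives the left derivative in (4.1).

Suppose that this fails. Then there are a linear form $\lambda$ on $\mathfrak g$ of norm 1, a number $\eta>0$, and a set $S\subset(0,1)$ of outer measure $\mu>0$, with the following property. For each $t\in S$ there are arbitrarily small $r>0$ such that
$$\lambda\big(F(\sigma_{t,r})-F(c|_{[t,t+r]})\big)\ge\eta r .$$
Put $V=\sup|c'|$, and fix $\theta\in(0,1]$ with $3\Lambda V\theta\le\eta/2$. The corresponding intervals $[t,t+(1+\theta)r]$ form a Vitali cover of $S$. For each $j$, choose finitely many disjoint ones, with $r<1/j$ and total length at least $\mu/2$.

On each chosen interval, replace $c$ by $\sigma_{t,r}$, run in time $r$, followed by the segment to $c(t+(1+\theta)r)$, run in time $\theta r$. Call the resulting path $c_j$. Since $c'$ is uniformly continuous and $\theta$ is fixed, $\sup|c_j'-c'|\to0$. Lemma 3.3, applied to $F$, gives $F(c_j)\to F(c)$. But for large $j$,
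$$\lambda\big(F(c_j)-F(c)\big)\ge\sum(\eta-3\Lambda V\theta)\,r\ge\frac{\eta\mu}{8},$$
where the sum is over the chosen intervals. This is a contradiction.

**4.7.** *Conclusion.* By 4.6, on each ball $U_i$ of a finite cover, $w$ is the transport of a bounded Borel homogeneous connection $A_i$. Choose a Borel partition of $X$ into sets $X_i\subset U_i$, and let $A=A_i$ over $X_i$. Every curve $t\mapsto w(c|_{[0,t]})z$ is Lipschitz and $A$-horizontal almost everywhere. So $w=w_A$.

The last assertion of the theorem follows from Lemma 3.6. Indeed, bounded functions converge weak-$*$ exactly when their integrals over all intervals $[0,t]$ converge. ∎

## 5. Hölder gauges and proof of Theorem E

The section of Theorem A involves an infimum over all paths, and in case (D) there is no reason for it to depend continuously on $w$. We use instead a construction that gives less regularity but is continuous in parameters.

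**Proposition 5.1.** *Let $(w_k)$ be a family. Every point of $X$ is the centre of a coordinate ball $U$ with a continuous section $s$ over $K\times U$ such that, for some $M$,*
$$d\big(w_k(c)s(k,x),s(k,y)\big)\le M|c|^{3/4}$$
*for all $k$ and all sufficiently short paths $c$ in $U$.*

*Proof.* Let $s_0$ be a smooth section over a closed ball containing $\overline U$ in its interior. Let $Q$ be the compact set of points within fibre distance 1 of $s_0$. Take $\ell_0$ and $\Lambda$ from Lemma 3.4. Put $\varepsilon_j=\varepsilon_0N^{-j}$, where $N\ge2$ and $\varepsilon_0$ will be chosen below. Let $U^j$ be the $2\varepsilon_j$-neighbourhood of $U$. We omit $k$ from the notation; all suprema include it.

Let $\pi_{j,x}$ be the probability measure $\psi_{\varepsilon_j}(y-x)\,dy$, supported in $B(x,\varepsilon_j)$. Define $s_{j+1}$ on $U^{j+1}$ by
$$s_{j+1}(x)=\text{the mean of the image of $\pi_{j,x}$ under }y\mapsto w([y,x])s_j(y).$$
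Put
$$\omega_j=\sup\big\{d\big(w([y,x])s_j(y),s_j(x)\big):x,y\in U^j,\ |x-y|\le2\varepsilon_j\big\}.$$
As long as $\omega_j$ is small, Lemma 2.1 shows that $s_{j+1}$ is defined and continuous in $(k,x)$, and that $d(s_{j+1},s_j)\le C_0\omega_j$.

Let $x,x'\in U^{j+1}$ with $|x-x'|\le2\varepsilon_{j+1}$. For $y$ within $\varepsilon_j$ of $x$ or of $x'$, put
$$f(y)=w([x,x'])\,w([y,x])\,s_j(y),\qquad f'(y)=w([y,x'])\,s_j(y).$$
Then $f'(y)$ is within $\omega_j$ of $s_j(x')$. Provided that $s_j$ takes values in $Q$, Lemma 3.4 applied to a triangle gives $d(f,f')\le6\Lambda\varepsilon_j$. Also $\|\pi_{j,x}-\pi_{j,x'}\|\le\mathrm{const}/N$.

We have $w([x,x'])s_{j+1}(x)=m(f_*\pi_{j,x})$ and $s_{j+1}(x')=m(f'_*\pi_{j,x'})$. Comparing both with $m(f'_*\pi_{j,x})$ by Lemma 2.1, we get
$$\omega_{j+1}\le\frac{C_1}{N}\,\omega_j+C_1\Lambda\varepsilon_j ,$$
where $C_1$ depends only on $(G,d)$ and the mollifier.

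Choose $N$ with $C_1/N\le\frac12N^{-3/4}$. By induction,
$$\omega_j\le\eta N^{-3j/4},\qquad\eta=\max\big(\omega_0,\,2C_1\Lambda\varepsilon_0N^{3/4}\big).$$
Now $\eta\to0$ as $\varepsilon_0\to0$. For small $\varepsilon_0$, the same induction therefore shows that all the means are defined and that the $s_j$ stay in $Q$.

The $s_j$ converge uniformly to a continuous section $s$, with $d(s,s_j)=O(N^{-3j/4})$. If $2\varepsilon_{j+1}<|x-y|\le2\varepsilon_j$, then
$$d\big(w([x,y])s(x),s(y)\big)\le\omega_j+2\sup d(s,s_j)=O(|x-y|^{3/4}).$$
Lemma 3.4 extends this from segments to short piecewise $C^1$ paths. In case (L), inscribed polygons extend it to Lipschitz paths. ∎

The exponent $3/4$ exceeds $1/2$, and this allows us to interpolate between transports. The next lemma is an instance of Young's argument [Yo], in its non-commutative form [FPM]. See [Te] for a recent use of such arguments to construct transports along Lipschitz paths.

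**Lemma 5.2.** *Fix $M,\varepsilon>0$. Consider maps $\theta:[0,1]\to G$ with $d(\theta(t)\theta(s)^{-1},1)\le M(t-s)^{3/4}$ for $0\le t-s\le\varepsilon$. For $\tau\in[0,1]$ and small $t-s$, put*
$$e(s,t)=\exp\big(\tau\log(\theta(t)\theta(s)^{-1})\big).$$
*Then the products $e(t_{l-1},t_l)\cdots e(t_0,t_1)$, over partitions of $[0,1]$, converge as the mesh tends to zero, uniformly in $\theta$ and $\tau$.*

*Proof.* For $s<u<t$ close together, the Campbell–Hausdorff formula gives
$$d\big(e(u,t)e(s,u),e(s,t)\big)\le C_1(t-s)^{3/2}.$$
Let $C_2$ be a Lipschitz constant for right multiplication by elements of $B(1,1)$. Put $C_3=C_1C_2\sum_{j\ge1}(2/j)^{3/2}$. Choose a small $\varepsilon_1$ such that $d(e(s,t),1)+C_3(t-s)^{3/2}\le1$ for $t-s\le\varepsilon_1$.

We claim that, for such $s,t$, the product over a partition of $[s,t]$ into $l$ intervals is within
$$C_1C_2(t-s)^{3/2}\sum_{j<l}(2/j)^{3/2}$$
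of $e(s,t)$. In particular it lies in $B(1,1)$. We use induction on $l$. If $l\ge2$, some interior point satisfies $t_{i+1}-t_{i-1}\le2(t-s)/(l-1)$. The factors to the right of $e(t_{i-1},t_i)$ have their product in $B(1,1)$, by induction. So removing $t_i$ changes the whole product by at most $C_1C_2\big(2(t-s)/(l-1)\big)^{3/2}$. This proves the claim.

By grouping factors, we see that all partial products for partitions of mesh at most $\varepsilon_1/2$ lie in one compact set. Refining such a partition one interval at a time therefore changes the product by $O\big(\sum(t_{i+1}-t_i)^{3/2}\big)=O(\mathrm{mesh}^{1/2})$. Any two partitions have a common refinement, so the products converge uniformly. ∎

### Proof of Theorem E

**5.3.** *The space $\mathcal R(C,\xi)$ is weakly contractible.* Let $w_0$ be the transport of a smooth connection. By Lemma 3.2, it suffices to deform any family $(w_k)$ to the constant family $w_0$.

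The sections of Proposition 5.1 have transition functions that are locally $3/4$-Hölder, uniformly in $k$. Take $Z$ from Lemma 3.8. The deformation $w_k^{\exp(tZ_k)}$, for $0\le t\le1$, reduces us to the case where the estimate of Proposition 5.1 holds in smooth sections. Then, for every compact $Q\subset E$,
$$d\big(w_k(c)z,w_0(c)z\big)\le M_Q|c|^{3/4}\quad\text{for $z\in Q$ and short }c. \tag{5.1}$$

Cut a path $c$ into small pieces $c_1,\dots,c_l$, and put
$$w_k^\tau(c)=\lim\ P_l\cdots P_1,\qquad P_i=w_0(c_i)\exp\Big(\tau\log\big(w_0(c_i)^{-1}w_k(c_i)\big)\Big).$$
To see that the limit exists, let $c$ start at $x$, and identify $\mathrm{Aut}(E_x)$ with $G$ by a point $z\in E_x$ in a fixed compact set. Put
$$\theta(t)=w_0(c|_{[0,t]})^{-1}w_k(c|_{[0,t]}).$$
Then $P_l\cdots P_1$ is $w_0(c)$ times the product in Lemma 5.2. If $c$ is $\ell$-Lipschitz, the points $w_0(c|_{[0,t]})z$ stay in a compact set depending only on $\ell$. So by (5.1), $\theta$ satisfies the hypothesis of that lemma, with constants depending only on $\ell$.

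The limit therefore exists, uniformly in $\tau$, $k$ and $c\in\mathrm{Lip}_\ell$. It is multiplicative and invariant under increasing affine changes of parameter. It respects reversal, because reversing $c_i$ inverts $P_i$. For a fixed partition, the product is continuous in $(\tau,k,c)$ in the sense of (D), respectively (L). Hence $(w_k^\tau)$ is a family over $[0,1]\times K$. It equals $w_0$ at $\tau=0$ and $w_k$ at $\tau=1$.

**5.4.** *The map $n$ is a weak equivalence.* Let $(\varphi_i)$ be a partition of unity subordinate to the cover of 3.1. The map $n(h)$ is the one covered by the equivariant map $E_h\to EG$ given, in Milnor's coordinates, by
$$s_j(x)\longmapsto\Big(\varphi_i(x)\;h\big(\overline{e_i(x)}\,e_j(x)\big)\Big)_i .$$
This is the continuous map $n$ of [Ha, §5].

Let $D$ be a disc of any dimension, possibly a point. Let $\phi:\partial D\to\mathrm{Hom}(\Omega_C,G)$ be continuous, and let $f:D\to\mathrm{Map}_*(X,BG)$ extend $n\circ\phi$. We must extend $\phi$ to a map $\tilde\phi$ on $D$ such that $n\circ\tilde\phi\simeq f$ relative to $\partial D$.

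Let $\mathcal E$ be the bundle over $D\times X$ induced by $f$. The base point of $EG$ gives it a section $z_k$ over $D\times\{*\}$. Over $k\in\partial D$ it is identified with $E_{\phi(k)}$, so it carries the transports $w_{\phi(k)}$, which are jointly continuous by Lemma 3.2.

Since $D$ is contractible, $\mathcal E\cong D\times\xi$ for some smooth bundle $\xi$. By 5.3, the transports extend to a family over $D$. Its holonomy at $z_k$ is a continuous extension $\tilde\phi$ of $\phi$. By 3.1 we obtain an isomorphism $\mathcal E\cong E_{\tilde\phi}$, which is the given one over $\partial D\times X$ and preserves the base points.

Thus $f$ and $n\circ\tilde\phi$ are covered by two equivariant maps $\mathcal E\to EG$ that agree over $\partial D\times X\cup D\times\{*\}$. Such maps are sections of a bundle with contractible fibre $EG$ over a finite complex. They are therefore homotopic relative to this subcomplex. Passing to $BG$ gives the required homotopy. ∎

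## 6. Examples and applications

### 6.1. Wilson loops

Let $G=U(N)$. The *Wilson function* of $A$ is $\tau_A(c)=\operatorname{tr}h_A(c)$, defined on loops at $*$. It determines the gauge class of $A$ (see [Gi]). It also determines the uniform topology on gauge classes.

**Corollary 6.1.** *a) A subset of $\mathcal B$ is relatively compact if and only if its Wilson functions are equicontinuous on the based loops of each $\mathrm{Lip}_\ell$.*

*b) One has $\delta(A_j,A)\to0$ if and only if $\tau_{A_j}\to\tau_A$ uniformly on the based loops of each $\mathrm{Lip}_\ell$.*

*Proof.* The direct implications follow from $|\tau_A(c)-\tau_{A'}(c)|\le\mathrm{const}\,|c|\,\delta(A,A')$.

For the converse of a), the Hilbert–Schmidt norm satisfies
$$\|h_A(c)-h_A(c')\|^2=2N-2\operatorname{Re}\tau_A(\bar c'c).$$
If $c'$ is close to $c$, then $\bar c'c$ is close to $\bar cc$, where $\tau_A=N$. So the holonomies are equicontinuous. By Ascoli's theorem, every sequence has a subsequence converging uniformly on each $\mathrm{Lip}_\ell$. By 3.1 and Theorem B, the limit is the holonomy of a continuous connection. Theorem C gives convergence in $\mathcal B$.

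For the converse of b), the sequence is relatively compact by a). Every limit point has Wilson function $\tau_A$, and unitary representations with the same character are conjugate. ∎

### 6.2. Gauge theory on graphs

Consider a lattice gauge field $(U_e)$ on a graph with edges of length 1, all of whose vertices lie within distance $R\ge1$ of $*$. Suppose that every closed edge path at $*$ of length at most $4R$ has holonomy within $r\le r_G$ of the identity. The gauge given by a shortest-path tree yields $d(U_e,1)\le r$. Theorem A gives a gauge in which
$$d(U_e,1)\le C_G\,r/R\quad\text{for every edge},$$
whatever the size and the degrees of the graph.

The constant $C_G$ must depend on $G$. Take the $m\times m$ grid, and let $G=\mathbb R^{m^2}$, with an orthonormal basis indexed by the faces. Give each face the holonomy $\varepsilon$ times its basis vector. The holonomy of a loop $c$ is $\varepsilon$ times its vector of winding numbers. By the discrete Sobolev inequality, it has norm at most $\varepsilon|c|$. For small $\varepsilon$, Theorem A therefore gives a gauge with $|U_e|\le4C_G\varepsilon$.

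Now take a face in the central part of the grid. The corresponding coordinate of $U$ sums to $\varepsilon$ around each of about $m/4$ concentric square circuits, and the $j$-th circuit has at most $8j$ edges. By the Cauchy–Schwarz inequality, this coordinate contributes at least $\mathrm{const}\cdot\varepsilon^2\log m$ to $\sum_e|U_e|^2$. Summing over the central faces gives $C_G\ge\mathrm{const}\,\sqrt{\log m}$.

### 6.3. Sharpness of Theorem D

In the first two examples, $X$ is a flat 2-torus and $G=\mathbb R$.

*The connection cannot always be linear.* Let $A(x,v)=v_1^3/|v|^2$, with $A(x,0)=0$. It is continuous and homogeneous, so it defines a representation of $\mathbf D(X)$. Its integral around any triangle with sides $t(1,0)$, $t(0,1)$, $-t(1,1)$ is $t/2$. For a bounded Borel 1-form, the average of this integral over all translates of the triangle is zero. So no such form has the same holonomy.

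*The connection cannot always be continuous.* Let $A=r\,d\theta$ in polar coordinates near a point $o$, cut off smoothly away from $o$ and set equal to zero at $o$. This form is bounded, and continuous except at $o$. For a $C^1$ path $c$, we have $c'=0$ almost everywhere on $c^{-1}(o)$. By dominated convergence, $A$ defines a representation of $\mathbf D(X)$. Its integral around the circle of radius $\varepsilon$ about $o$ is $2\pi\varepsilon$. For a continuous homogeneous connection this integral is $o(\varepsilon)$, because opposite points of the circle have opposite velocities.

*The $C^1$ topology matters.* In the plane, the affine arc length $\int\det(c',c'')^{1/3}\,dt$ is a real-valued transport that is continuous in the $C^2$ topology. On a circle of radius $\varepsilon$ it equals $2\pi\varepsilon^{2/3}$. So Lemma 3.4 and Theorem D fail for that topology. Whether Theorem E holds for the $C^r$ topologies with $r\ge2$ is left open.

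## References

[AB] M. F. Atiyah, R. Bott, The Yang–Mills equations over Riemann surfaces, *Phil. Trans. Roy. Soc. London A* 308 (1983), 523–615.

[Ba] J. W. Barrett, Holonomy and path structures in general relativity and Yang–Mills theory, *Int. J. Theor. Phys.* 30 (1991), 1171–1215.

[BB] J. Bourgain, H. Brezis, On the equation div Y = f and application to control of phases, *J. Amer. Math. Soc.* 16 (2003), 393–426.

[BK] P. Buser, H. Karcher, *Gromov's almost flat manifolds*, Astérisque 81 (1981).

[CL] M. Cekić, T. Lefeuvre, Stability estimates for the holonomy inverse problem, arXiv:2303.11998.

[CP] A. Caetano, R. F. Picken, An axiomatic definition of holonomy, *Int. J. Math.* 5 (1994), 835–848.

[DK] S. K. Donaldson, P. B. Kronheimer, *The Geometry of Four-Manifolds*, Oxford University Press, 1990.

[DMP] T. De Pauw, L. Moonens, W. F. Pfeffer, Charges in middle dimensions, *J. Math. Pures Appl.* 92 (2009), 86–112.

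[Dr] B. K. Driver, Classifications of bundle connection pairs by parallel translation and lassos, *J. Funct. Anal.* 83 (1989), 185–231.

[FPM] D. Feyel, A. de La Pradelle, G. Mokobodzki, A non-commutative sewing lemma, *Electron. Commun. Probab.* 13 (2008), 24–34.

[Gi] R. Giles, Reconstruction of gauge potentials from Wilson loops, *Phys. Rev. D* 24 (1981), 2160–2168.

[Gl] A. M. Gleason, Groups without small subgroups, *Ann. of Math.* 56 (1952), 193–212.

[Ha] J.-C. Hausmann, Théorie de jauge et groupoïdes, arXiv preprint, April 1999.

[Hu] J. Huebschmann, Extended moduli spaces and the Kan construction, arXiv:dg-ga/9505005.

[Ko] S. Kobayashi, La connexion des variétés fibrées, *C. R. Acad. Sci. Paris* 238 (1954).

[Mc] E. J. McShane, Extension of range of functions, *Bull. Amer. Math. Soc.* 40 (1934), 837–842.

[Me] C. Meneses, Thin homotopy and the holonomy approach to gauge theories, arXiv:1904.10822.

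[Mi] J. Milnor, Construction of universal bundles I, II, *Ann. of Math.* 63 (1956), 272–284 and 430–436.

[So] P. Solórzano, Holonomic spaces, arXiv:1004.1609.

[SW] U. Schreiber, K. Waldorf, Parallel transport and functors, *J. Homotopy Relat. Struct.* 4 (2009), 187–244.

[Te] A. Reggiolli Teixeira, Sewing on thin groupoids, knitting, and based holonomy for Lipschitz paths, arXiv:2609.23831.

[Yo] L. C. Young, An inequality of the Hölder type, connected with Stieltjes integration, *Acta Math.* 67 (1936), 251–282.
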